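\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{bem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\sprod}[1]{\langle #1\rangle}

\begin{document}

\title{Almost Orthogonality of Multivariate $\alpha$-Molecules:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximation results can be passed between directional representation systems because their cross-Gramians decay away from the diagonal. Flinth and Sch\"afer formulated this decay for $\alpha$-molecules in any dimension. Their proof rests on integral estimates on the sphere and on the iteration of a second-order differential operator.

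We give a short proof, which consists of one pointwise inequality between the frequency weights and an integration by parts along a single direction. It requires less of the molecules, and for $\alpha<1$ its condition on the vanishing moments is also necessary. It turns out that the original statement is false for some small decay exponents in dimensions $d\ge4$. Our proof establishes it for every choice of the parameters for which it is true.
\end{abstract}

%------------------------------------------------------
\section{Introduction}
%------------------------------------------------------

Wavelets, ridgelets, curvelets, and shearlets all arise from localized generators by dilations, translations, and changes of orientation. What mainly separates them is the anisotropy of the dilations, which can be recorded by a parameter $\alpha\in[0,1]$. Systems with the same $\alpha$ tend to approximate the same data equally well. The reason is their \emph{almost orthogonality}: two elements have a small scalar product unless they nearly agree in scale, orientation, and position.

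\subsection{Molecules and their Gramians}

Cand\`es and Demanet proved almost orthogonality for curvelet molecules \cite[Lemma~2.3]{CD}, with respect to a distance that goes back to Smith \cite{Sm}. Shearlet molecules were then introduced by Guo and Labate \cite{GL}. Grohs and Kutyniok covered both types by their parabolic molecules \cite[Theorem~2.9]{GK}, and Grohs, Keiper, Kutyniok, and Sch\"afer admitted all $\alpha\in[0,1]$ in the plane \cite[Theorem~4.2]{GKKS}. The version for all $d\ge 2$ is the main theorem of Flinth and Sch\"afer \cite[Theorem~2.5]{FS}.

The proofs in \cite{GK,GKKS,FS} follow the scheme of \cite{CD}, and we know of no simpler one for this theorem. The overlap of the two molecules in frequency is estimated in polar coordinates, with a convolution estimate for the angular integral and a splitting of the radial integral into several ranges. Spatial decay comes from powers of a second-order operator adapted to both molecules, which has to be shown to preserve their localization. In \cite[Section~6]{FS} this takes ten auxiliary results.

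\subsection{Our Contributions}

\subsubsection{A Short Proof}

We keep the division into an overlap estimate and a cancellation estimate, and shorten both.

For the overlap, we observe that a frequency cannot be close to two axes that enclose a large angle, unless it is close to the origin. As with Peetre's inequality, this lets us extract the decay in scale and angle \emph{before} integrating. What remains is one fixed integrable function. No integral over a sphere occurs, the domain is not split, and the argument is the same in every dimension.

For the cancellation, we treat the terms of the index distance one at a time. Each needs only derivatives in one fixed direction, and these are controlled by the Leibniz rule.

Several ingredients are taken from earlier work. Integration by parts on the Fourier side is the method of \cite{CD}, and the normalizations of our two directional derivatives correspond to the coefficients of the operator used there. The radial bound for the moment factor, and the idea of paying for angular decay with vanishing moments, appear in \cite{GK}, \cite[Lemma~6.4]{GKKS}, and \cite[Lemmas~6.5 and~6.6]{FS}. None of these results is used below.

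\subsubsection{The Exact Range of Validity}

Theorem~2.5 of \cite{FS} cannot be proved exactly as it is printed: Gaussians in $\R^4$ violate it (Remark~\ref{rem:gauss}). The failure is confined to $\alpha<1$ and decay exponents $N$ with $2N\le d-2$. In particular, it does not concern the application to video data in \cite{FS}, where $d=3$. We determine the number of vanishing moments that is needed for $\alpha<1$. It follows that our Theorem~\ref{thm:main} contains every true case of the original statement (Corollary~\ref{cor:FS}). Its smoothness assumptions are also weaker.

\subsection{Outline}

Section~\ref{sec:mol} recalls the setting and states Theorem~\ref{thm:main}. Section~\ref{sec:sharp} shows that the moment conditions are necessary and compares the theorem with \cite{FS}. The proof of the theorem is given in Section~\ref{sec:proof}, which is independent of Section~\ref{sec:sharp}.

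\subsection{Notation}

Throughout, $d\ge2$, $\alpha\in[0,1]$, $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and
\[
\kappa:=\frac{1+\alpha(d-1)}{2}\ge\frac12 .
\]
We split vectors as $\xi=(\xi',\xi_d)\in\R^{d-1}\times\R$, write $e_1,\dots,e_d$ for the standard basis, and put $\sprod{\xi}:=(1+|\xi|^2)^{1/2}$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\sprod{x,\xi}}\,dx$. The constants implicit in $\lesssim$ and $\asymp$ never depend on the indices of the molecules or on the variables.

%------------------------------------------------------
\section{$\alpha$-Molecules in $d$ Dimensions}\label{sec:mol}
%------------------------------------------------------

The definitions in this section are those of \cite{FS}. A \emph{parametrization} of a discrete set $\Lambda$ assigns to each $\lambda\in\Lambda$ a scale $s_\lambda>0$, an orientation $e_\lambda\in\sph^{d-1}$, and a position $x_\lambda\in\R^d$. Let $R_\lambda$ be a rotation with $R_\lambda e_\lambda=e_d$. A particular one is fixed in \cite{FS}, but all our arguments apply to any choice. The scaling matrices are $A_{\alpha,s}:=\operatorname{diag}(s^\alpha,\dots,s^\alpha,s)$, so that $\det A_{\alpha,s}=s^{2\kappa}$.

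\begin{defi}
Let $L,M,N_1,N_2\in\N_0\cup\{\infty\}$. Functions
\[
m_\lambda(x)=s_\lambda^{\kappa}\,g_\lambda\big(A_{\alpha,s_\lambda}R_\lambda(x-x_\lambda)\big),\qquad\lambda\in\Lambda,
\]
with generators $g_\lambda\in L^2(\R^d)$ form a \emph{system of $\alpha$-molecules of order $(L,M,N_1,N_2)$} if $|\partial^\rho\hat g_\lambda|\lesssim w_{s_\lambda}$ for all multi-indices $\rho$ of length at most $L$, where
\begin{equation}\label{eq:weight}
w_s(\eta):=\min\big\{1,\;s^{-1}+|\eta_d|+s^{\alpha-1}|\eta'|\big\}^M\sprod{\eta}^{-N_1}\sprod{\eta'}^{-N_2}.
\end{equation}
An entry $\infty$ means that the bound holds for every finite value of that entry.
\end{defi}

Put $B_\lambda:=A_{\alpha,s_\lambda}^{-1}R_\lambda$, and let $P_\lambda$ be the orthogonal projection onto $e_\lambda^\perp$. Then
\begin{equation}\label{eq:fourier}
\hat m_\lambda(\xi)=s_\lambda^{-\kappa}\,\hat g_\lambda(B_\lambda\xi)\,e^{-2\pi i\sprod{x_\lambda,\xi}},
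\end{equation}
and the rotation enters the weight only through
\begin{equation}\label{eq:B}
|(B_\lambda\xi)'|=s_\lambda^{-\alpha}|P_\lambda\xi|,\qquad (B_\lambda\xi)_d=s_\lambda^{-1}\sprod{e_\lambda,\xi}.
\end{equation}

\subsection{Index Distance and Almost Orthogonality}

Given indices $\lambda\in\Lambda$ and $\mu\in\Delta$ from two parametrized sets, we write
\[
s_0:=\min\{s_\lambda,s_\mu\},\qquad
\sigma:=\frac{\max\{s_\lambda,s_\mu\}}{s_0},\qquad
\theta:=\arccos|\sprod{e_\lambda,e_\mu}|,\qquad
y:=x_\mu-x_\lambda .
\]
Thus $\theta\in[0,\frac\pi2]$ is the angle between the two axes. It is denoted by $|\{d_\sph(e_\lambda,e_\mu)\}|$ in \cite{FS}.

\begin{defi}[\cite{GV,FS}]
The \emph{$\alpha$-scaled index distance} is
\[
\omega_\alpha(\lambda,\mu):=\sigma\big(1+s_0^{2(1-\alpha)}\theta^2+s_0^{2\alpha}|y|^2+s_0|\sprod{e_\lambda,y}|\big).
\]
\end{defi}

With this notation, the main result reads as follows.

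\begin{theo}\label{thm:main}
Let $N\in\N$, and let $(m_\lambda)_{\lambda\in\Lambda}$ and $(p_\mu)_{\mu\in\Delta}$ be systems of $\alpha$-molecules of order $(L,M,N_1,N_2)$ whose scales are bounded below by some $c>0$. Assume that
\[
L\ge2N,\qquad M\ge(1+2\alpha)N-\kappa,\qquad N_1\ge N+1,\qquad N_2\ge N+d-1,
\]
and, if $\alpha<1$, that $M\ge N$. Then
\begin{equation}\label{eq:decay}
|\sprod{m_\lambda,p_\mu}|\lesssim\omega_\alpha(\lambda,\mu)^{-N}\qquad\text{for all }\lambda\in\Lambda,\ \mu\in\Delta.
\end{equation}
\end{theo}

We postpone the proof to Section~\ref{sec:proof} and first discuss the hypotheses.

%------------------------------------------------------
\section{The Conditions on the Order}\label{sec:sharp}
%------------------------------------------------------

\subsection{Necessity of the Moment Conditions}

Each of the two conditions on $M$ is forced by pairs of molecules with perpendicular axes. We make no claim of optimality for $L$, $N_1$, $N_2$, or for $\alpha=1$.

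\begin{prop}\label{prop:sharp}
Let $\alpha<1$, $M\in\N_0$, and $N\in\N$. If \eqref{eq:decay} holds for every pair of systems of order $(\infty,M,\infty,\infty)$ with scales at least $1$, then $M\ge N$ and $M\ge(1+2\alpha)N-\kappa$.
\end{prop}

\begin{proof}
Choose nonnegative $\psi,\chi\in C_c^\infty(\R^d)$ with
\begin{align*}
\psi&=1\ \text{ on }\{1\le|\eta'|\le4,\ |\eta_d|\le4\}, & \psi&=0\ \text{ on }\{|\eta'|\le\tfrac12\},\\
\chi&=1\ \text{ on }\{|\eta'|\le1,\ 2\le|\eta_d|\le3\}, & \chi&=0\ \text{ on }\{|\eta_d|\le1\}.
\end{align*}
For $s\ge1$, the minimum in \eqref{eq:weight} is at least $s^{\alpha-1}/2$ on the support of $\psi$, and equals $1$ on the support of $\chi$. Hence $\hat g=s^{-(1-\alpha)M}\psi$ and $\hat g=\chi$ define generators of order $(\infty,M,\infty,\infty)$ at scale $s$, uniformly in $s$. We index the systems by $s\in\N$ and place all molecules at the origin, so that their Fourier transforms are nonnegative.

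Let $p_s$ have scale $s$, orientation $e_d$, and $\hat g=s^{-(1-\alpha)M}\psi$. By \eqref{eq:fourier} and \eqref{eq:B},
\[
\hat p_s=s^{-\kappa-(1-\alpha)M}\quad\text{on}\quad E_s:=\{s^\alpha\le|\xi'|\le4s^\alpha,\ |\xi_d|\le4s\}.
\]

First let $m_s$ have the same scale and generator, but orientation $e_1$. On the ball with center $2s^\alpha(e_1+e_d)$ and radius $s^\alpha$, both $\hat m_s$ and $\hat p_s$ equal $s^{-\kappa-(1-\alpha)M}$. Therefore
\[
\sprod{m_s,p_s}\gtrsim s^{\alpha d-2\kappa-2(1-\alpha)M}=s^{-(1-\alpha)(2M+1)},
\qquad\text{while}\qquad \omega_\alpha\asymp s^{2(1-\alpha)}.
\]
Letting $s\to\infty$ in \eqref{eq:decay} gives $2M+1\ge2N$. Since $M$ and $N$ are integers, $M\ge N$.

Next let $m_s$ have scale $t:=s^\alpha$, orientation $e_1$, and $\hat g=\chi$. Then $\hat m_s=t^{-\kappa}$ on the cylinder given by $2t\le\xi_1\le3t$ and $|(\xi_2,\dots,\xi_d)|\le t^\alpha$. This cylinder lies in $E_s$ and has volume $\asymp t^{2\kappa}$. Therefore
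\[
\sprod{m_s,p_s}\gtrsim t^{\kappa}s^{-\kappa-(1-\alpha)M}=s^{-(1-\alpha)(M+\kappa)},
\qquad\text{while}\qquad \omega_\alpha\asymp\frac st\,t^{2(1-\alpha)}=s^{(1-\alpha)(1+2\alpha)}.
\]
Now \eqref{eq:decay} gives $M+\kappa\ge(1+2\alpha)N$.
\end{proof}

\subsection{Comparison with the Original Statement}

In \cite[Theorem~2.5]{FS}, the estimate \eqref{eq:decay} is asserted for $N\in\N$ and scales bounded below, under the conditions
\begin{equation}\label{eq:FS}
L\ge2N,\qquad M>3N-d+\kappa,\qquad N_1>\tfrac d2,\qquad N_1\ge N+\kappa,\qquad N_2\ge2N+d-2 .
\end{equation}

\begin{cor}\label{cor:FS}
Assume \eqref{eq:FS}. Then \eqref{eq:decay} holds for all pairs of systems of order $(L,M,N_1,N_2)$ with scales bounded below if and only if
\begin{equation}\label{eq:true}
\alpha=1\qquad\text{or}\qquad M\ge\max\{N,\;(1+2\alpha)N-\kappa\},
\end{equation}
and in this case Theorem~\ref{thm:main} applies. Condition \eqref{eq:true} is automatic when $2N\ge d-1$, and so for all $N$ when $d\le3$.
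\end{cor}

\begin{proof}
The necessity of \eqref{eq:true} is Proposition~\ref{prop:sharp}. For the sufficiency, we check the hypotheses of Theorem~\ref{thm:main}. From $N_1\ge N+\kappa>N$ we get $N_1\ge N+1$, and from $N\ge1$ we get $N_2\ge N+d-1$. For $\alpha<1$, the conditions on $M$ are \eqref{eq:true}. For $\alpha=1$, the only condition on $M$ follows from \eqref{eq:FS} and the identity
\[
3N-d+\kappa=(1+2\alpha)N-\kappa+(1-\alpha)(2N-d+1).
\]
Finally, let $2N\ge d-1$. Then the same identity gives $M>(1+2\alpha)N-\kappa$. Moreover, $M>N-1+\kappa$, whence $M\ge N$.
\end{proof}

For example, if $d=3$ and $\alpha=\frac12$, the lowest order admitted by \eqref{eq:FS} is $(2N,3N-1,N+1,2N+1)$. For Theorem~\ref{thm:main}, the order $(2N,2N-1,N+1,N+2)$ is enough.

\begin{bem}\label{rem:gauss}
Condition \eqref{eq:true} does not follow from \eqref{eq:FS}. For $d=4$, $\alpha=0$, and $N=1$, the order $(\infty,0,\infty,\infty)$ satisfies \eqref{eq:FS}. The Gaussians $m_s(x)=s^{1/2}\exp(-\pi|x'|^2-\pi s^2x_4^2)$, $s\in\N$, form a system of this order, with scales $s$ and a common orientation and position. The index distance between $m_1$ and $m_s$ is $s$, but
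\[
\sprod{m_1,m_s}=2^{-3/2}s^{1/2}(1+s^2)^{-1/2}\asymp s^{-1/2}.
\]
The discrepancy arises in \cite[Section~6.4]{FS}, where a number $\widetilde N$ with $M-2N+2>\widetilde N\ge N+\kappa$ is chosen. This requires $M>3N-2+\kappa$, which coincides with the condition in \eqref{eq:FS} only for $d=2$. The statement with this stronger requirement is also contained in Theorem~\ref{thm:main}, since $3N-2+\kappa>N$ and
\[
3N-2+\kappa=(1+2\alpha)N-\kappa+(1-\alpha)(2N-1)+\alpha(d-2).
\]
\end{bem}

%------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
%------------------------------------------------------

In this section the hypotheses of Theorem~\ref{thm:main} are in force. Lowering the order if necessary, we assume that $M$ is finite, $N_1=N+1$, and $N_2=N+d-1$. We put
\[
q:=s_0^{1-\alpha}\sin\theta,\qquad W_\nu(\xi):=w_{s_\nu}(B_\nu\xi)\quad\text{for }\nu\in\{\lambda,\mu\},
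\]
and note that $|P_\mu e_\lambda|=\sin\theta$.

\subsection{Integral Estimate}

The decay in scale and orientation comes from the weights alone.

\begin{lemm}\label{lem:overlap}
We have
\[
(s_\lambda s_\mu)^{-\kappa}\int_{\R^d}W_\lambda(\xi)W_\mu(\xi)\,d\xi\lesssim\sigma^{-N}(1+q)^{-2N}.
\]
\end{lemm}

\begin{proof}
By symmetry, let $s_\lambda=s_0$ and $s_\mu=\sigma s_0$. We show that, with $\eta:=B_\lambda\xi$,
\begin{equation}\label{eq:pointwise}
(1+q)^{2N}\,W_\lambda(\xi)W_\mu(\xi)\lesssim\sigma^{\kappa-N}\sprod{\eta_d}^{-3/2}\sprod{\eta'}^{-d}.
\end{equation}
This suffices, because the right-hand side is integrable in $\eta$ and $(s_\lambda s_\mu)^{-\kappa}\,d\xi=\sigma^{-\kappa}\,d\eta$.

We measure the distances of $\xi$ from the two axes and from the origin by
\[
u:=s_\lambda^{-\alpha}|P_\lambda\xi|=|\eta'|,\qquad v:=s_\mu^{-\alpha}|P_\mu\xi|,\qquad r:=\frac{s_0^\alpha+|\xi|}{s_0},
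\]
and abbreviate $a:=\min\{1,r\}$, $b:=\max\{1,r\}$, and $h:=\min\{1,b/\sigma\}$. Then
\[
ab=r,\qquad ah=\min\{1,r/\sigma\},\qquad 1\le\sigma h\le b .
\]

\emph{The weights.} By \eqref{eq:B} we have $|\eta_d|\le r\le s_0^{\alpha-1}(1+u)+|\eta_d|$. Since $s_0\ge c$, this gives $\sprod{\eta_d}\lesssim b$ and $b+u\lesssim\sprod{\eta}$. In $W_\nu(\xi)$, the sum inside the minimum in \eqref{eq:weight} equals $s_\nu^{-1}(1+|\sprod{e_\nu,\xi}|+|P_\nu\xi|)\lesssim rs_0/s_\nu$. Using $N_1+N_2\ge2N$ for $W_\mu$, we obtain
\begin{equation}\label{eq:W}
W_\lambda(\xi)\lesssim a^M(b+u)^{-N-1}(1+u)^{-N-d+1},\qquad W_\mu(\xi)\lesssim(ah)^M(1+v)^{-2N}.
\end{equation}

\emph{The angle.} Applying $P_\mu$ to $\sprod{e_\lambda,\xi}e_\lambda=\xi-P_\lambda\xi$ gives $|\sprod{e_\lambda,\xi}|\sin\theta\le|P_\mu\xi|+|P_\lambda\xi|$. Hence
\[
|\xi|\sin\theta\le2|P_\lambda\xi|+|P_\mu\xi|,\qquad\text{and so}\qquad rq\le1+2u+\sigma^\alpha v .
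\]
We divide by $b\ge1$ and use $\sigma^\alpha/b\le(\sigma/b)^\alpha\le h^{-\alpha}$ to get
\begin{equation}\label{eq:angle}
a(1+q)\le1+\frac{rq}{b}\le2h^{-\alpha}\Big(1+\frac ub\Big)(1+v).
\end{equation}

\emph{The product.} We have $a^{2M}\le a^{2N}$, since either $M\ge N$, or $\alpha=1$ and then $a=1$. Thus \eqref{eq:W} and the $2N$-th power of \eqref{eq:angle} yield
\[
(1+q)^{2N}\,W_\lambda(\xi)W_\mu(\xi)\lesssim h^{M-2\alpha N}\,b^{-N-1}\,\frac{(1+u/b)^{N-1}}{(1+u)^{N-1+d}}\le h^{M-2\alpha N}\,b^{-N-1}(1+u)^{-d}.
\]
Finally, $h\le1$, $M-2\alpha N\ge N-\kappa$, $\kappa\ge\frac12$, and $1\le\sigma h\le b$ imply
\[
h^{M-2\alpha N}\le h^{N-\kappa}=\sigma^{\kappa-N}(\sigma h)^{N-\kappa}\le\sigma^{\kappa-N}b^{N-1/2}.
\]
As $b\gtrsim\sprod{\eta_d}$ and $u=|\eta'|$, this proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Cancellation Estimate}

The decay in position comes from integration by parts along a vector $z\in\R^d$. The cost of one such derivative is
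\[
\ell(z):=s_0^{-1}|z|+s_0^{-\alpha}\max\{|P_\lambda z|,|P_\mu z|\}.
\]

\begin{lemm}\label{lem:cancel}
For all $z\in\R^d$ and all integers $0\le k\le2N$,
\[
|\sprod{z,y}|^k\,|\sprod{m_\lambda,p_\mu}|\lesssim\ell(z)^k\,\sigma^{-N}(1+q)^{-2N}.
\]
\end{lemm}

\begin{proof}
Let $g_\lambda$ and $f_\mu$ be the generators of $m_\lambda$ and $p_\mu$. By \eqref{eq:fourier} and Plancherel's theorem,
\[
\sprod{m_\lambda,p_\mu}=(s_\lambda s_\mu)^{-\kappa}\int_{\R^d}F(\xi)\,e^{2\pi i\sprod{y,\xi}}\,d\xi,
\qquad F(\xi):=\hat g_\lambda(B_\lambda\xi)\,\overline{\hat f_\mu(B_\mu\xi)} .
\]
By \eqref{eq:B}, both $|B_\lambda z|$ and $|B_\mu z|$ are at most $\ell(z)$. Since $L\ge2N$, the chain rule and the Leibniz rule give $|\sprod{z,\nabla}^jF|\lesssim\ell(z)^jW_\lambda W_\mu$ for $0\le j\le k$. These derivatives are integrable by Lemma~\ref{lem:overlap}, so we may integrate by parts $k$ times:
\[
|2\pi\sprod{z,y}|^k\,|\sprod{m_\lambda,p_\mu}|\le(s_\lambda s_\mu)^{-\kappa}\int_{\R^d}|\sprod{z,\nabla}^kF|\,d\xi\lesssim\ell(z)^k\,\sigma^{-N}(1+q)^{-2N}.\qedhere
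\]
\end{proof}

\subsection{Conclusion of the Proof}

We have $\ell(z)\lesssim s_0^{-\alpha}$ for every unit vector $z$, because $s_0\ge c$, and $\ell(e_\lambda)=s_0^{-1}(1+q)$. Three applications of Lemma~\ref{lem:cancel} therefore give
\begin{align*}
(1+q)^{2N}\,|\sprod{m_\lambda,p_\mu}|&\lesssim\sigma^{-N} &&(k=0),\\
\big(s_0^{2\alpha}|y|^2\big)^{N}\,|\sprod{m_\lambda,p_\mu}|&\lesssim\sigma^{-N} &&(k=2N,\ z=y/|y|),\\
\big(s_0|\sprod{e_\lambda,y}|\big)^{N}\,|\sprod{m_\lambda,p_\mu}|&\lesssim\sigma^{-N} &&(k=N,\ z=e_\lambda),
\end{align*}
where the second line is trivial if $y=0$. Since $\theta\le\frac\pi2\sin\theta$, we have $1+s_0^{2(1-\alpha)}\theta^2\lesssim(1+q)^2$. Adding the three lines thus yields $\omega_\alpha(\lambda,\mu)^N|\sprod{m_\lambda,p_\mu}|\lesssim1$, which is \eqref{eq:decay}. \qed

\end{document}
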